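# Supercritical SIR Epidemics on Arbitrary Networks: Final Size and Herd Immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kermack–McKendrick relation between the size of an epidemic and the vaccination coverage that prevents it is extremal among contact networks. Consider an SIR epidemic on an arbitrary network, with arbitrary independent infectious periods, and let $z_x$ be the probability that individual $x$ is infected when nothing is done. We show that vaccinating each $x$ independently with probability $1+z_x/\log(1-z_x)$ gives herd immunity, and that no smaller function of $z_x$ works on all networks. For the spatial model on $\mathbb Z^2\times\{1,\dots,N\}$, the gap between infection and vaccination that Zheng and Zhu found as $N\to\infty$ is therefore a lower bound for every $N$. The method also identifies the extremal case of the mean-field bound in percolation: on every transitive graph, the percolation probability at $p$ is at least that of a tree with $1/p_c$ children per vertex.

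## 1 Introduction

### 1.1 SIR Model

In the SIR model of Kermack and McKendrick (1927), an individual who catches the disease is infectious for a while and is immune afterwards. In a large, homogeneously mixing population, the reproduction number $R$ determines both the size of the epidemic and the effort needed to stop it. A major outbreak infects a proportion $\iota(R)$, the largest solution in $[0,1]$ of
$$1-\iota=e^{-R\iota},$$
and it is prevented by vaccinating a proportion $1-1/R$. Eliminating $R$, an epidemic that would infect a proportion $z$ is prevented by the coverage
$$v(z)=1+\frac{z}{\log(1-z)}=\int_0^1\bigl(1-(1-z)^t\bigr)\,dt,\qquad v(0)=0,\quad v(1)=1. \tag{1}$$
The function $v$ is strictly increasing, $z/2<v(z)<z$ on $(0,1)$, and $v(\iota(R))=1-1/R$ for $R\ge1$. For example, $v(0.2)\approx0.10$, $v(0.5)\approx0.28$ and $v(0.94)\approx0.67$.

Neither $\iota(R)$ nor $1-1/R$ remains correct once contacts have a spatial or social structure. We show that the relation (1) between them survives as an inequality.

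### 1.2 Spatial SIR Model

In the model of Lalley (2009), each site of $\mathbb Z^2$ holds a village of $N$ individuals. An infective transmits the disease to each other individual in the same or an adjacent village independently, with probability $p=R/(5N)\in(0,1)$.

Let $q_N=q_N(R)$ be the probability that an epidemic started by one individual lasts forever. On that event the infected individuals form the unique infinite cluster of a bond percolation (Burton and Keane, 1989), so $q_N$ is also their asymptotic proportion. Zheng and Zhu (2021), who write $1+\theta$ for $R$, proved that $q_N\to\iota(R)$ as $N\to\infty$. They stressed that this is much more than the coverage $1-1/R$.

We work in a larger class of models. A *contact network* is a countable set $V$ with random variables $\omega_{yx}\in\{0,1\}$, indexed by ordered pairs of distinct individuals. The edge $(y,x)$ is *open* if $\omega_{yx}=1$, which means that $y$, if ever infected, makes an infectious contact with $x$. We make one assumption.

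> **(A)** The vectors $\omega_y=(\omega_{yx})_{x\ne y}$, $y\in V$, are independent. Each is positively associated, that is, increasing functions of finitely many of its coordinates are nonnegatively correlated.

This covers the general stochastic epidemic on any weighted graph (Kuulasmaa, 1982). There, given independent infectious periods $I_y$ with arbitrary laws, the edges are open independently with probabilities $1-e^{-J_{yx}I_y}$.

We also allow *undirected networks*, in which $\omega_{yx}=\omega_{xy}$ and distinct unordered pairs are independent. The spatial model is one of these. Lemma 9 reduces them to (A).

The *susceptibility set* $C(x)$ consists of $x$ and all individuals from which an open path leads to $x$. Fix importation intensities $h_y\in[0,\infty)$, so that $y$ is infected from outside with probability $1-e^{-h_y}$, independently of everything else. Put
$$w(A)=\begin{cases}\exp\bigl(-\sum_{y\in A}h_y\bigr),& A\text{ finite},\\ 0,& A\text{ infinite},\end{cases}\qquad\qquad z_x=1-E\,w(C(x)).$$
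We call $z_x$ the *risk* of $x$. If $V$ is finite or $\inf_y h_y>0$, it is the probability that $x$ is ever infected. If $h\equiv0$, it is the probability that $C(x)$ is infinite, which is the limit of the risk as a uniform importation tends to zero. In the spatial model with $h\equiv 0$, we have $z_x=q_N$.

A *vaccination policy* leaves each $y$ unvaccinated with some probability $s_y$, independently of the other individuals and of $\omega$. Vaccinated individuals neither catch nor transmit the disease. We write $C'(x)$ for the susceptibility set of $x$ after all vaccinated individuals other than $x$ have been deleted. It is independent of whether $x$ itself is vaccinated.

### 1.3 Main Results

We address three questions.

- **Q1.** For a fixed village size, how does the proportion infected compare with the coverage needed for herd immunity?
- **Q2.** Is there a vaccination rule, based on risks alone, that is guaranteed to work on every network?
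- **Q3.** What is gained by vaccinating less, or more, than this rule prescribes?

For Q1, let $R_c(N)$ be the critical value of $R$ in the spatial model. Let $v_N=v_N(R)$ be the infimum of the uniform coverages under which every outbreak is almost surely finite.

**Theorem 1.** *For every $N\ge1$ and $R\in(0,5N)$, the following hold.*

*(i) Under the uniform coverage $v(q_N)$, every outbreak is almost surely finite. Consequently,*
$$v_N\le v(q_N),\qquad\text{that is,}\qquad q_N\ge\iota\Bigl(\frac1{1-v_N}\Bigr).$$

*(ii) With $\widetilde R=-(5N-1)\log\bigl(1-R/(5N)\bigr)$,*
$$\iota\bigl(R/R_c(N)\bigr)\le q_N\le\iota(\widetilde R).$$

So a spatial epidemic overshoots the herd immunity level by at least the homogeneous margin, for every village size. Near the threshold it infects at least $2-o(1)$ times as many people as would have had to be vaccinated. The theorem of Zheng and Zhu implies $R_c(N)\to1$, so the two bounds in (ii) merge as $N\to\infty$.

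Part (i) is a special case of our answer to Q2.

**Theorem 2.** *Consider a network that satisfies (A) or is undirected, with any importation intensities. Vaccinate each individual $y$ independently with probability $v(z_y)$.*

*(i) Almost surely, every unvaccinated individual has a finite susceptibility set. In an undirected network, every outbreak started by one individual is therefore finite.*

*(ii) Suppose that $V$ is finite and $h_y=h>0$ for all $y$, and let $\bar z$ be the average risk. If the disease is introduced at one uniformly chosen individual of the vaccinated network, the expected number of cases is at most $\bar z/h$.*

*(iii) The function $v$ is optimal. For every $z\in(0,1)$ and $v'\in[0,v(z))$, there is an undirected transitive network with $h\equiv0$ in which all risks equal $z$, and in which coverage $v'$ leaves infinite outbreaks with positive probability.*

The rule uses nothing about the network except the risks. There is no assumption on degrees, clustering, geometry or infectious periods. The expected number of doses, $\sum_y v(z_y)$, is at most the expected number $\sum_y z_y$ of cases in the uncontrolled epidemic. It is about half that number when the risks are small.

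Part (ii) is a statement about a single finite network. For $n$ individuals and $h=n^{-1/2}$, it bounds the mean outbreak after vaccination by $\sqrt n$. The bound is attained in the homogeneous limit; see Remark 10.

For large multitype populations, Britton (2001) derived secure vaccination coverages from final size data, and Ball, Britton and Lyne (2004) added households. Delmas, Dronnier and Zitt (2022) proved an analogous statement for a deterministic SIS model. These works rest on mean-field equations, which are not available on a general network. Spectral criteria for small outbreaks do apply to arbitrary graphs (see Christoph, Morawski and Wigderson, 2026), but they require the whole contact matrix. We know of no earlier version of Theorem 2 for general networks.

Parts (i) and (ii) come from the case $a=0$ of a family of inequalities that also answers Q3. For $a\le1$, define $f_a:[0,1]\to[0,\infty]$ by
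$$f_a(u)=\frac{1-u^a}{a}\quad(a\neq0),\qquad f_0(u)=-\log u .$$
We use the convention $0\cdot\infty=0$.

**Theorem 3.** *Consider a network that satisfies (A) or is undirected, and let $a\le1$. If a vaccination policy satisfies*
$$s_y\,f_a(1-z_y)\le z_y\qquad\text{for all }y\in V, \tag{2}$$
*then*
$$E\,f_a\bigl(w(C'(x))\bigr)\le f_a(1-z_x)\qquad\text{for all }x\in V. \tag{3}$$

Positive values of $a$ correspond to less coverage than $v$, and negative values to more.

**Corollary 4.** *Consider a network as in Theorem 3.*

*(i) Suppose that $h\equiv0$ and that all risks are at most $z\in(0,1)$. Put $\widehat R=-z^{-1}\log(1-z)$. Under the uniform coverage $1-s$, the risk of every unvaccinated individual is at most $\iota(s\widehat R)$.*

*(ii) Suppose that $h_y=h>0$ for all $y$, and that (2) holds with $a=-t<0$. Then for all $k\ge1$,*
$$P\bigl(x\text{ is unvaccinated and }|C'(x)|\ge k\bigr)\le\frac{t\,z_x}{e^{thk}-1}.$$

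In (i), $\widehat R$ is the reproduction number that one would infer from the final size $z$ by assuming homogeneous mixing. That assumption therefore never overstates the indirect protection given by vaccination.

The coverage required in (ii) decreases to $v(z_y)$ as $t\downarrow0$. In an undirected network of $n$ individuals, (ii) shows that with high probability all outbreaks have size $O(\log n/(th))$.

### 1.4 Connection to percolation

Let $G$ be a locally finite vertex-transitive graph, directed or undirected, of degree $D$ (in-degree, if directed). Assume that infinitely many vertices have a path to any given vertex. For bond percolation with parameter $p$, let $\theta(p)=P_p(|C(x)|=\infty)$, and let $p_c$ be the critical value. Put
$$M(p,h)=1-E_p\,e^{-h|C(x)|}\quad(h>0),\qquad M(p,0)=\theta(p).$$

For real $b\ge1$, let $t_b(p,h)$ be the largest solution in $[0,1]$ of
$$1-t=e^{-h}(1-pt)^b. \tag{4}$$
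For integer $b$, this is the value of $M(p,h)$ at the root of a tree in which every vertex has $b$ children. Domination by a branching process gives the classical bound $M\le t_D$. We prove a counterpart from below.

**Theorem 5.** *(i) For all $p\in(0,1)$ and $h\ge0$,*
$$t_{1/p_c}(p,h)\le M(p,h)\le t_D(p,h).$$
*In particular,*
$$\iota(p/p_c)\le\theta(p)\le\iota\bigl(-D\log(1-p)\bigr). \tag{5}$$

*(ii) Let $b>1$ and $p\in(1/b,1)$. If $\theta(p)\le t_b(p,0)$, then $\theta(p')\le t_b(p',0)$ for all $p'\le p$.*

Thus the tree is extremal among all transitive graphs with a given critical value. By (ii), the curve $\theta$ can cross a tree curve only from below.

The lower bound in (i) is an equality, for all $p$ and $h$, on the directed tree with in-degree $b$ and out-degree $1$. On the undirected $(b+1)$-regular tree, $1-\theta=(1-t_b)^{1+1/b}$, so the bound is sharp there within a factor $1+p_c$.

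Linear lower bounds on $\theta$ go back to Menshikov (1986), Chayes and Chayes (1987) and Aizenman and Barsky (1987). The best one known to us for general transitive graphs is due to Duminil-Copin and Tassion (2016):
$$\theta(p)\ge\frac{p-p_c}{p(1-p_c)}. \tag{6}$$
Theorem 5 is strictly stronger than (6) for every $p\in(p_c,1)$; see Remark 12. When $p_c<1$, expanding (4) gives
$$\theta(p)\ge(2+o(1))\frac{p-p_c}{p_c(1-p_c)}\quad(p\downarrow p_c),\qquad M(p_c,h)\ge(1+o(1))\sqrt{\frac{2h}{1-p_c}}\quad(h\downarrow0).$$

Hammersley (1980) showed that deleting sites is at least as effective as deleting bonds. Together with (6), this bounds the critical coverage for bond percolation on a transitive graph by $(1-p_c)\theta(p)$. When $p_c$ is small, this says little more than that the coverage does not exceed the final size. The overshoot is what Theorems 2 and 5 add.

Since both sides of (5) are governed by the same function, we obtain a criterion for the Kermack–McKendrick law.

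**Corollary 6.** *Let $G_n$ be graphs as above, with degrees $D_n\to\infty$. Then $\theta_{G_n}(R/D_n)\to\iota(R)$ for all $R>1$ if and only if $D_np_c(G_n)\to1$. In that case,*
$$\theta_{G_n}\bigl((1+\varepsilon_n)/D_n\bigr)\sim2\varepsilon_n$$
*whenever $\varepsilon_n\to0$ and $\varepsilon_n\gg\max\{D_np_c(G_n)-1,\ 1/D_n\}$.*

The closest earlier method is that of Vanneuville (2025). He explores a cluster conditioned to avoid a ghost field, and uses Harris' inequality to compare it with percolation at the parameter $p(1-M)$. For bond percolation on a transitive graph, his estimate corresponds to the case $a=-1$ of Theorem 3, in which the coverage equals the risk. Lemma 8 below uses Harris' inequality in the same way.

The new step is to apply $f_a$ to the conditional escape probability of the *unvaccinated* network, and to follow the result along an exploration of the *vaccinated* network. This gives a supermartingale, and it loses nothing in the homogeneous limit.

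### 1.5 Generalization to other dimensions and distributions

Theorem 1(i) holds in every dimension and for every transmission kernel, with the same proof. For unequal villages, Theorem 2 prescribes a coverage for each village in terms of the risk in that village. Since (A) allows dependence between the contacts of one individual, it also covers site percolation.

**Corollary 7.** *For site percolation with density $q\in(0,1)$ on an infinite, connected, locally finite transitive graph with critical density $q_c$,*
$$\theta^{\mathrm{site}}(q)\ge q\,\iota(q/q_c).$$

The results have two limits. First, they are one-sided: a particular network may need far less coverage. On $\mathbb Z^2$, for instance, $\theta(p)/(p-p_c)$ diverges at the threshold (Kesten and Zhang, 1987).

Second, the independence in (A) excludes hidden variation in susceptibility, and it cannot simply be dropped. If a random half of a homogeneous population is insusceptible, all risks are at most $1/2$, while the critical coverage tends to $1$ as $R\to\infty$. The theorems do apply once the susceptibilities are regarded as part of the network.

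We do not know whether the comparison of Laplace transforms in Theorem 5 can be improved to stochastic domination.

### 1.6 Plan of the paper

Section 2 introduces the exploration process and bounds the effect of one step. Section 3 proves Theorems 2 and 3 and Corollary 4. Section 4 proves Theorem 5. Section 5 derives Theorem 1 and Corollaries 6 and 7.

## 2 The Backward Exploration Process

In this section the network satisfies (A), except in Lemma 9.

Independent associated vectors form an associated family (Esary, Proschan and Walkup, 1967). Hence
$$E(XY)\ge EX\cdot EY \tag{7}$$
for nonnegative decreasing functions $X,Y$ of finitely many edges.

We will apply (7) to weights $w(\cdot)$ of susceptibility sets, possibly multiplied by the indicator that finitely many given edges are closed. To justify this, restrict the paths to a finite subset of $V$ and add $\varepsilon>0$ to every $h_y$. Then let the subset increase to $V$, and finally let $\varepsilon\downarrow0$. Bounded convergence preserves (7) at each stage.

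### 2.1 States and escape probabilities

Let $S$ and $B$ be disjoint finite sets of individuals. Write $C_B(S)$ for the set consisting of $S$ and all individuals from which an open path avoiding $B$ leads to $S$. A path can be stopped when it first meets $S$, so
$$C_B(S)\text{ does not depend on }\omega_y\text{ for }y\in S\cup B. \tag{8}$$

For a finite set $F$ of edges, let $D_F$ be the event that all of them are closed. A *state* is a triple $(S,B,F)$ with $P(D_F)>0$. Its *escape probability* is
$$U(S,B,F)=E\bigl[w(C_B(S))\bigm|D_F\bigr].$$
In particular, $U(\{x\},\emptyset,\emptyset)=1-z_x$. The vectors $\omega_y$ remain independent under $P(\cdot\mid D_F)$.

An edge $e=(y,y')$ is *eligible* in the state $(S,B,F)$ if $y'\in S$, $y\notin S\cup B$ and $e\notin F$. For such an edge, put $p=P(\omega_e=1\mid D_F)$ and
$$u_o=U(S\cup\{y\},B,F),\qquad u_v=U(S,B\cup\{y\},F),\qquad u_c=U(S,B,F\cup\{e\}).$$
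The subscripts stand for open, vaccinated and closed. If $p=1$, then $u_c$ is not defined by this formula, and we set $u_c=u_v$.

**Lemma 8.** *For every eligible edge,*
$$U(S,B,F)=(1-p)\,u_c+p\,u_o \tag{9}$$
*and*
$$(1-z_y)\,u_v\le u_o\le u_c\le u_v. \tag{10}$$

*Proof.* By (8), neither $C_B(S\cup\{y\})$ nor $C_{B\cup\{y\}}(S)$ depends on $\omega_y$. Given $D_F$, both sets are therefore independent of $\omega_e$. If $e$ is open, then $C_B(S)=C_B(S\cup\{y\})$. Conditioning on $\omega_e$ now gives (9).

In every configuration,
$$C_{B\cup\{y\}}(S)\subseteq C_B(S)\subseteq C_B(S\cup\{y\}).$$
If $p<1$, apply the decreasing function $w$ and take expectations given $D_{F\cup\{e\}}$. This gives $u_v\ge u_c\ge u_o$. If $p=1$, compare the two outer sets given $D_F$ instead.

For the remaining inequality, consider an open path that avoids $B$ and is stopped when it first meets $S\cup\{y\}$. It either ends at $y$ or avoids $y$. Hence
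$$C_B(S\cup\{y\})\subseteq C_{B\cup\{y\}}(S)\cup C(y).$$
Since $w(A\cup A')\ge w(A)w(A')$, inequality (7) gives
$$\begin{aligned}
E\bigl[\mathbf 1_{D_F}\,w(C_B(S\cup\{y\}))\bigr]&\ge E\bigl[\mathbf 1_{D_F}\,w(C_{B\cup\{y\}}(S))\,w(C(y))\bigr]\\
&\ge E\bigl[\mathbf 1_{D_F}\,w(C_{B\cup\{y\}}(S))\bigr]\,(1-z_y).
\end{aligned}$$
Dividing by $P(D_F)$ gives $u_o\ge(1-z_y)u_v$. ∎

### 2.2 Exploring the vaccinated network

Fix $x\in V$, a vaccination policy and an enumeration of the edges. Start from $(S_0,B_0,F_0)=(\{x\},\emptyset,\emptyset)$. At each step, test the first eligible edge $e=(y,y')$.

- If $e$ is closed, add $e$ to $F$.
- If $e$ is open and $y$ is unvaccinated, add $y$ to $S$.
- If $e$ is open and $y$ is vaccinated, add $y$ to $B$.

The status of $y$ is examined only if $e$ is open. If no edge is eligible, the state stays as it is. Let $(S_n,B_n,F_n)$ be the state after $n$ steps, and let $\mathcal F_n$ be the $\sigma$-field generated by the first $n$ outcomes.

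We first check that
$$S_n\uparrow C'(x). \tag{11}$$
Clearly $S_n\subseteq C'(x)$. If the union of the $S_n$ were smaller than $C'(x)$, some unvaccinated $y$ outside the union would have an open edge into it. That edge would be eligible from some time on. Only finitely many edges precede it, and no edge is tested twice, so it would eventually be tested. Then $y$ would join $S$, a contradiction.

Next, any given record of the first $n$ outcomes is an intersection of events, each of which concerns a single vector $\omega_y$ or a single vaccination status. For $y\notin S_n\cup B_n$, the record says only that the edges of $F_n$ leaving $y$ are closed. Given $\mathcal F_n$, the vectors $\omega_y$ of these individuals thus have the same joint law as under $P(\cdot\mid D_{F_n})$, and their statuses have not been examined. This has two consequences.

First, with $p$ as in Lemma 8, the three outcomes of the next test have conditional probabilities
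$$1-p,\qquad p\,s_y,\qquad p\,(1-s_y). \tag{12}$$
Second, by (8),
$$U_n:=U(S_n,B_n,F_n)=E\bigl[w(C_{B_n}(S_n))\bigm|\mathcal F_n\bigr]. \tag{13}$$

The exploration also handles undirected networks. The *directed version* of such a network has independent variables $\omega_{yx}$ and $\omega_{xy}$, each with the original marginal law. It satisfies (A).

**Lemma 9.** *For every $x$ and every vaccination policy, $C'(x)$ has the same law in an undirected network as in its directed version. In particular, the two networks have the same risks.*

*Proof.* Once $(y,y')$ has been tested, $y'$ belongs to $S$, so $(y',y)$ is never eligible afterwards. Each unordered pair is thus tested at most once, and the explorations of the two networks have the same law. Now use (11). For the risks, take $s\equiv1$. ∎

## 3 Herd Immunity: the General Network

Fix $a\le1$ and write $f=f_a$. This function is continuous, decreasing and convex, and it is finite on $(0,1]$. Also $f(1)=0$ and $f'(1)=-1$. We use three consequences of the definition. The first two are
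$$f(\rho)\ge1-\rho,\qquad f(u\rho)=f(u)+u^af(\rho)\qquad(0<u\le1,\ 0\le\rho\le1). \tag{14}$$
The third is that, for $s,z\in[0,1]$,
$$s\,f(1-z)\le z\quad\Longrightarrow\quad s\,f(\rho)\le1-\rho\ \text{ for all }\rho\in[1-z,1]. \tag{15}$$
Indeed, (15) is trivial when $s=0$. Otherwise $\rho\mapsto sf(\rho)-(1-\rho)$ is convex and is nonpositive at both ends of the interval.

### 3.1 The main inequality

*Proof of Theorem 3.* By Lemma 9 we may assume (A). We may also assume that $f(1-z_x)<\infty$. Run the exploration of Section 2.2 from $x$. We claim that
$$E\bigl[f(U_{n+1})\bigm|\mathcal F_n\bigr]\le f(U_n). \tag{16}$$

This is trivial if no edge is eligible. It is also trivial if $U_n=0$, because $f(0)$ is the largest value of $f$. In the remaining case, let $e=(y,y')$ be the edge to be tested, and use the notation of Lemma 8. By (9) and (10), we have $u_c\ge U_n>0$. Moreover,
$$\rho:=u_o/u_c\in[1-z_y,1],\qquad U_n=u_c\bigl(1-p(1-\rho)\bigr).$$

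The three outcomes in (12) lead to the escape probabilities $u_c$, $u_o$ and $u_v$. By (10), $f(u_v)\le f(u_c)$. Therefore
$$\begin{aligned}
E\bigl[f(U_{n+1})\bigm|\mathcal F_n\bigr]
&\le(1-ps_y)f(u_c)+ps_yf(u_c\rho)\\
&=f(u_c)+u_c^a\,p\,s_yf(\rho)\\
&\le f(u_c)+u_c^a\,p\,(1-\rho)\\
&\le f(u_c)+u_c^a\,f\bigl(1-p(1-\rho)\bigr)\\
&=f(U_n).
\end{aligned}$$
The third line uses (2) and (15). The second, fourth and fifth lines use (14). This proves (16), and hence
$$E f(U_n)\le f(U_0)=f(1-z_x)\qquad\text{for all }n. \tag{17}$$

It remains to let $n\to\infty$. The set $B_n$ consists of vaccinated individuals other than $x$, and $x\in S_n$. Thus $C'(x)\subseteq C_{B_n}(S_n)$, and (13) gives
$$U_n\le E\bigl[w(C'(x))\bigm|\mathcal F_n\bigr].$$
By (11), $C'(x)$ is measurable with respect to $\sigma(\bigcup_n\mathcal F_n)$. The martingale convergence theorem therefore shows that the right side tends to $w(C'(x))$ almost surely. Since $f$ is decreasing and continuous,
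$$\liminf_{n\to\infty}f(U_n)\ge f\bigl(w(C'(x))\bigr)\qquad\text{almost surely}.$$
Fatou's lemma and (17) give (3). ∎

### 3.2 The critical coverage

*Proof of Theorem 2(i) and (ii).* By (1), the policy $s_y=1-v(z_y)$ satisfies (2) with $a=0$. Multiply (3) by $s_x$, and recall that $C'(x)$ is independent of the status of $x$. Using (2) once more, we get
$$E\bigl[\mathbf 1\{x\text{ is unvaccinated}\}\,\bigl(-\log w(C'(x))\bigr)\bigr]\le z_x. \tag{18}$$
Since $w$ vanishes on infinite sets and $V$ is countable, (i) follows.

In the setting of (ii), we have $-\log w(C'(x))=h|C'(x)|$. An individual $x$ is a case in the outbreak introduced at $y$ exactly when $x$ is unvaccinated and $y\in C'(x)$. Summing over $x$ and using (18),
$$\sum_{y\in V}E\bigl[\text{number of cases in the outbreak from }y\bigr]\le\frac1h\sum_{x\in V}z_x .$$
Dividing by $|V|$ gives (ii). ∎

*Proof of Theorem 2(iii).* Take the $(b+1)$-regular tree, with $b\ge2$. Put
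$$t=1-(1-z)^{b/(b+1)},\qquad p=\frac{1-(1-z)^{1/(b+1)}}{t}\in(0,1),$$
and open each edge with probability $p$.

Then $1-t=(1-pt)^b$, so $t$ is the survival probability of a branching process with offspring law $\mathrm{Bin}(b,p)$. Every individual therefore has risk $1-(1-pt)^{b+1}=z$.

As $b\to\infty$, we have $bp\to-z^{-1}\log(1-z)=1/(1-v(z))$. Under coverage $v'$, an outbreak contains a branching process with mean offspring $(1-v')bp$. This mean exceeds $1$ for large $b$. ∎

**Remark 10.** In a large homogeneous population with importation $h$, the risk solves $L=h+Rz$, where $L=-\log(1-z)$. With $s=1-v(z)=z/L$, we have $sR=1-h/L$. The branching approximation to the mean outbreak size is then $s/(1-sR)=z/h$, which is the bound in Theorem 2(ii).

### 3.3 Smaller and larger coverages

*Proof of Corollary 4.* For (i), note that $w$ takes only the values $0$ and $1$ when $h\equiv0$.

If $s\widehat R\le1$, then $sf_0(1-z)\le z$. By (15), condition (2) holds with $a=0$. Hence $C'(x)$ is almost surely finite.

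If $s\widehat R>1$, put $z'=\iota(s\widehat R)$. Since $\iota(\widehat R)=z$, we have $z'\in(0,z]$. Define $a\in(0,1]$ by $1-z'=(1-z)^a$. Taking logarithms gives $s\widehat Rz'=a\widehat Rz$, so
$$sf_a(1-z)=sz'/a=z.$$
By (15), condition (2) holds. Now (3) gives
$$a^{-1}P(|C'(x)|=\infty)\le f_a(1-z_x)\le z'/a,$$
which is (i).

For (ii), Markov's inequality, (3) and (2) give
$$s_x\,P(|C'(x)|\ge k)\,f_{-t}(e^{-hk})\le s_x\,f_{-t}(1-z_x)\le z_x.$$
Finally, $f_{-t}(e^{-hk})=(e^{thk}-1)/t$. ∎

## 4 Comparison with Trees

Let $G$ be as in Section 1.4. By Lemma 9, we may assume that $G$ is directed and that its edges are independent.

In this section we change the edge parameter instead of vaccinating. We also keep the exact Bernoulli factor $1-p(1-\rho)$, which was replaced by a tangent line in the proof of Theorem 3.

**Proposition 11.** *Let $p\in(0,1)$, $h>0$ and $z\in[M(p,h),1)$. Let $a\in(0,1]$ and $0<h'\le ah$. Put*
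$$\kappa=e^{ah-h'},\qquad z'=1-\kappa(1-z)^a.$$
*If $p'\in[0,1]$ satisfies*
$$1-p'z'\ge(1-pz)^a, \tag{19}$$
*then $M(p',h')\le z'$.*

*Proof.* We first show that
$$1-p'+p'\kappa\rho^a\ge(1-p+p\rho)^a\qquad\text{for all }\rho\in[1-z,1]. \tag{20}$$
As a function of $r=\rho^a$, the left side is affine. The right side is $(1-p+p\,r^{1/a})^a$. This is a weighted $\ell^{1/a}$ norm of the vector $(1,r)$, so it is convex in $r$. It therefore suffices to check the two endpoints. At $\rho=1$, (20) holds because $\kappa\ge1$. At $\rho=1-z$, it is (19).

Now run the exploration of Section 2.2 on a configuration with parameter $p'$, without vaccination and testing only edges of $G$. Let $U_n=U(S_n,\emptyset,F_n)$, where the function $U$ is computed with the *original* parameters $p$ and $h$. Since $p<1$ and $G$ is locally finite, all these escape probabilities are defined and positive. Put
$$Z_n=\kappa^{|S_n|}\,U_n^{\,a}.$$

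Consider one step, with the notation of Lemma 8. All risks equal $M(p,h)\le z$, so $\rho=u_o/u_c\in[1-z,1]$. The tested edge is open with conditional probability $p'$. By (20) and (9),
$$\begin{aligned}
E[Z_{n+1}\mid\mathcal F_n]&=\kappa^{|S_n|}u_c^a\,\bigl(1-p'+p'\kappa\rho^a\bigr)\\
&\ge\kappa^{|S_n|}u_c^a\,(1-p+p\rho)^a=Z_n.
\end{aligned}$$

We have $U_n\le e^{-h|S_n|}$, so $Z_n\le e^{-h'|S_n|}$. By (11) and bounded convergence,
$$1-M(p',h')=\lim_{n\to\infty}E\,e^{-h'|S_n|}\ge Z_0=\kappa\bigl(1-M(p,h)\bigr)^a\ge1-z'.\qquad∎$$

*Proof of Theorem 5(i).* The upper bound holds because $|C(x)|$ is stochastically dominated by the total progeny of a $\mathrm{Bin}(D,p)$ branching process.

For the lower bound, first let $h>0$. Put
$$z=M(p,h),\qquad \Lambda=-\log(1-z)-h,\qquad p_*=\frac{-\log(1-pz)}{\Lambda}.$$
Here $\Lambda>0$, because $|C(x)|\ge2$ with positive probability.

Let $p'\in[0,1]$ with $p'<p_*$. We claim that $\theta(p')=0$. As $a\downarrow0$,
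$$\frac{1-(1-pz)^a}{a}\longrightarrow p_*\Lambda .$$
For every sufficiently small $a>0$, we can therefore choose $h'\in(0,ah]$ such that
$$p'(h'+a\Lambda)\le1-(1-pz)^a.$$
In Proposition 11 we then have $z'=1-e^{-h'-a\Lambda}\le h'+a\Lambda$, so (19) holds. Consequently,
$$\theta(p')\le M(p',h')\le a(h+\Lambda).$$
Letting $a\downarrow0$ proves the claim.

Since $\theta(1)=1$, the claim implies $p_*\le1$, and then $p_c\ge p_*$. With $b=1/p_c$, the inequality $p_c\ge p_*$ reads
$$z\ge\psi_h(z),\qquad\text{where }\ \psi_h(t)=1-e^{-h}(1-pt)^b.$$
The function $\psi_h$ is concave, with $\psi_h(0)>0$ and $\psi_h(1)<1$. It has a unique fixed point, namely $t_b(p,h)$, and $\psi_h(t)>t$ to the left of that point. Hence $z\ge t_b(p,h)$.

For $h=0$, note that $t_b(p,h)\ge t_b(p,0)$ and that $M(p,h)\downarrow\theta(p)$ as $h\downarrow0$.

Finally, $(1-p)^t\le1-pt\le e^{-pt}$ for $t\in[0,1]$. Comparing largest fixed points, we get
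$$\iota(bp)\le t_b(p,0)\le\iota\bigl(-b\log(1-p)\bigr)\qquad\text{for every }b\ge1.$$
This gives (5). ∎

*Proof of Theorem 5(ii).* In the region $bp>1$, $p<1$, the function $t_b(p,0)$ is continuous and strictly increasing in each of $b$ and $p$. It tends to $0$ as $p\downarrow1/b$.

Let $p'\in(1/b,p]$ and $c>b$. Put $z=t_c(p,0)$ and $z'=t_c(p',0)$, and define $a\in(0,1]$ by $1-z'=(1-z)^a$. By (4),
$$1-p'z'=(1-z')^{1/c}=(1-z)^{a/c}=(1-pz)^a,$$
so (19) holds with equality.

Since $z>\theta(p)$, we can choose $h>0$ with $M(p,h)\le z$. Proposition 11, with $h'=ah$, gives
$$\theta(p')\le M(p',ah)\le t_c(p',0).$$
Now let $c\downarrow b$. The case $p'\le1/b$ follows from the monotonicity of $\theta$. ∎

**Remark 12.** Let $p\in(p_c,1)$, and let $\tau$ be the right side of (6). Then
$$1-p\tau=\frac{1-p}{1-p_c},\qquad 1-\tau=\frac{p_c(1-p)}{p(1-p_c)}.$$
The inequality $(1-p\tau)^{1/p_c}<1-\tau$ is therefore equivalent to
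$$p^{p_c}(1-p)^{1-p_c}<p_c^{\,p_c}(1-p_c)^{1-p_c}.$$
This holds because the left side, as a function of $p$, has its unique maximum at $p_c$. Hence $t_{1/p_c}(p,0)>\tau$.

## 5 Proportion of Infection

*Proof of Theorem 1.* The individuals who are eventually infected in the spatial model form the cluster of the initial case in a bond percolation on $\mathbb Z^2\times\{1,\dots,N\}$ (Lalley, 2009). The underlying graph is transitive and has degree $D=5N-1$. The parameter is $p=R/(5N)$, and the critical value is $p_c=R_c(N)/(5N)$.

With $h\equiv0$, every individual has risk $q_N=\theta(p)$. Theorem 2(i) gives $v_N\le v(q_N)$. The second form of (i) follows because $v$ is strictly increasing and $v(\iota(R'))=1-1/R'$ for $R'\ge1$. Part (ii) is (5). ∎

*Proof of Corollary 6.* We always have $D_np_c(G_n)\ge1$.

If $\theta_{G_n}(R/D_n)\to\iota(R)>0$, then $D_np_c(G_n)\le R$ for large $n$. Since $R>1$ is arbitrary, this proves necessity.

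For bounded $R$ and $p=R/D_n$, inequality (5) reads
$$\iota\Bigl(\frac{R}{D_np_c(G_n)}\Bigr)\le\theta_{G_n}(p)\le\iota\bigl(R+O(1/D_n)\bigr).$$
Sufficiency follows from the continuity of $\iota$. The last assertion follows from $\iota(1+\varepsilon)\sim2\varepsilon$ as $\varepsilon\downarrow0$. ∎

*Proof of Corollary 7.* We may assume that $q>q_c$. For neighbours $x$ and $y$, let $\omega_{yx}$ be the indicator that the site $y$ is open. This network satisfies (A). With $h\equiv0$, every risk equals $z=\theta^{\mathrm{site}}(q)/q$.

The sites that are both open and unvaccinated under coverage $v(z)$ form a site percolation with density $(1-v(z))q$. By Theorem 2(i), it has no infinite cluster. Hence $(1-v(z))q\le q_c$, that is,
$$v(z)\ge1-q_c/q=v\bigl(\iota(q/q_c)\bigr).$$
Since $v$ is strictly increasing, $z\ge\iota(q/q_c)$. ∎
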